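\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Cal}[1]{{\mathcal #1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Fdim}{F.dim}

\begin{document}
\title[Ring epimorphisms and chain conditions]{Homological Conditions for Ring Epimorphisms and the Minimum Condition on Cyclic Torsion Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Almost perfect ring, Cotorsion pair, Flat epimorphism of rings, Ore ring, Strongly flat module}
\subjclass[2020]{Primary 16E30. Secondary 16L30, 16S85}

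\begin{abstract}
Facchini and Nazemian proved that eight homological conditions are equivalent for a right and left Ore ring $R$ whose classical ring of quotients $Q$ has $\Fdim(Q_Q)=0$. We remove the hypothesis on $Q$ and supply noncommutative forms of the two ring-theoretic conditions of Fuchs and Salce that their theorem omits. The eight conditions fall into three groups. Flat right modules are strongly flat if and only if $Q$ is right perfect and $R/Rs$ has the descending chain condition on cyclic submodules for every regular element $s$. Divisible right modules are weak-injective if and only if this chain condition holds and $\Fdim(Q_Q)=0$. For $Q$ right perfect, we also determine exactly when the modules of weak dimension $\le1$ have projective dimension $\le1$. The first criterion extends to a description of all ring epimorphisms for which flat and strongly flat modules coincide. Two examples show that the equivalence of the eight conditions needs the Ore condition on both sides.
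\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a right and left Ore ring with classical ring of quotients $Q$. Facchini and Nazemian \cite[Theorem~5.2]{FN} showed that, when $\Fdim(Q_Q)=0$, the following statements about right $R$-modules are equivalent:
\begin{itemize}
\item[(i)] Every flat module is strongly flat.
\item[(ii)] Every Matlis-cotorsion module is Enochs-cotorsion.
\item[(iii)] Every $h$-divisible module is weak-injective.
\item[(iv)] Every factor of a weak-injective module is weak-injective.
\item[(v)] Every factor of an injective module is weak-injective.
\item[(vi)] $\Cal F_1=\Cal P_1$.
\item[(vii)] $(\Cal P_1,\Cal D)=(\Cal F_1,\mathcal{WI})$.
\item[(viii)] Every divisible module is weak-injective.
\end{itemize}
We keep this numbering throughout, and recall the terminology below. Our purpose is to drop the hypothesis on $Q$ and to find out which rings satisfy these conditions.

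The model for such results is Bass's Theorem~P \cite{Bass}: flat right modules are projective exactly when the ring has the descending chain condition (DCC) on principal left ideals. Bazzoni and Salce \cite{BS} proved that a commutative domain satisfies (i) exactly when its proper factor rings are perfect. Fuchs and Salce \cite[Theorem~7.1]{FS} obtained nine equivalent conditions for an order $R$ in a commutative perfect ring. Two of them describe the ring itself: $R$ is almost perfect, and $R$ is $h$-local with $Q/R$ semiartinian. These are the two that have no counterpart in \cite{FN}. The commutative theory was later extended to all multiplicative subsets by Bazzoni and Positselski \cite{BP1}, to tilting cotorsion pairs by Bazzoni and Le Gros \cite{BL}, and to all flat epimorphisms by Positselski \cite{P2}. These proofs decompose torsion modules along the maximal ideals.

Less is known for noncommutative rings. Bazzoni and Herbera \cite{BH2} studied the class $\Cal P_1$ under the hypothesis $\Fdim(Q_Q)=0$. In \cite{FN2}, Facchini and Nazemian showed that the existence of strongly flat covers forces $Q$ and certain factor rings of $R$ to be perfect, and treated chain domains. Angeleri H\"ugel, \v Saroch and Trlifaj \cite{AST} reduced the closure under direct limits of the left class of a tilting cotorsion pair to countable direct limits. Bazzoni and Positselski \cite{BP2} related this closure to chain conditions over the topological endomorphism ring of the tilting module, under additional assumptions on that ring. To apply this to $Q\oplus Q/R$ one must already know that $Q$ has projective dimension $\le1$, which Positselski \cite{P1} proved for Gabriel topologies with a countable basis.

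For Ore rings we prove the following. A finitely generated module $L$ is \emph{semilocal} if $L/\rad L$ is semisimple, and $J$ denotes the Jacobson radical of $Q$.

\begin{theorem}\label{main}
Let $R$ be any right and left Ore ring and $Q$ its classical ring of quotients. The following two conditions are equivalent:
\begin{itemize}
\item[(C)] For every regular element $s$, the left module $R/Rs$ has DCC on cyclic submodules.
\item[(C$'$)] The left module $Q/R$ is semiartinian, and $R/Rs$ is semilocal for every regular element $s$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(a)] Each of {\rm (i), (ii)} holds if and only if {\rm (C)} holds and $Q$ is right perfect.
\item[(b)] Each of {\rm (iii), (vii), (viii)} holds if and only if {\rm (C)} holds and $\Fdim(Q_Q)=0$.
\item[(c)] Conditions {\rm (iv), (v), (vi)} are equivalent and imply {\rm (C)}. If $Q$ is right perfect, they hold if and only if {\rm (C)} holds and, for every primitive idempotent $e\in Q$, either $Qe/Je$ has a simple $R$-submodule or $eQ/eJ$ is a factor of an injective $Q$-module.
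\end{itemize}
\end{theorem}

Thus, if $\Fdim(Q_Q)=0$, the eight conditions are equivalent to (C) and to (C$'$), and all nine conditions of Fuchs and Salce have a noncommutative form. In general the three groups are distinct (Example~\ref{groups}). Part (a) needs neither an Ore condition nor the injectivity of $R\to Q$:

\begin{theorem}\label{epi}
Let $\varphi\colon R\to Q$ be any ring epimorphism. The flat and the strongly flat right $R$-modules coincide if and only if $Q_R$ is flat, $Q$ is right perfect, and $R/I$ has DCC on cyclic submodules for every left ideal $I$ with $Q\varphi(I)=Q$. In this case all flat right $R$-modules have projective dimension $\le1$.
\end{theorem}

For $Q=0$ this is Bass's criterion, and for commutative rings it is Positselski's theorem \cite{P2}. Our main tool is a projectivity criterion, Theorem~\ref{core}. Its proof uses the Mittag-Leffler modules of Raynaud and Gruson \cite{RG} and a reduction to countably generated modules in the manner of Kaplansky; a related reduction occurs in \cite[\S3]{AST}.

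As in \cite{FN}, we impose hypotheses gradually. The morphism $R\to Q$ is arbitrary in Section~\ref{s2}, a right flat epimorphism in Section~\ref{s3}, also injective in Section~\ref{s4}, and flat on both sides in Section~\ref{s5}, where Theorem~\ref{main} is proved. Section~\ref{s6} shows that the theorem of Facchini and Nazemian fails both for left Ore rings and for right Ore rings.

We now fix the terminology, relative to a ring morphism $R\to Q$. Modules are right $R$-modules unless stated otherwise, and $\otimes$, $\Hom$, $\Ext$, $\Tor$ are taken over $R$. We write $\Cal P_1$ and $\Cal F_1$ for the modules of projective, respectively weak, dimension $\le1$. A module $C$ is \emph{Matlis-cotorsion} if $\Ext^1(Q,C)=0$, \emph{Enochs-cotorsion} if $\Ext^1(F,C)=0$ for all flat $F$, and \emph{weak-injective} if $\Ext^1(M,C)=0$ for all $M\in\Cal F_1$. A module $F$ is \emph{strongly flat} if $\Ext^1(F,C)=0$ for all Matlis-cotorsion $C$. The \emph{$h$-divisible} modules are the $R$-module factors of $Q$-modules. Over an Ore ring, $D$ is \emph{divisible} if $Ds=D$ for all regular $s$; the general definition is in Section~\ref{s4}. The classes of divisible and of weak-injective modules are $\Cal D$ and $\mathcal{WI}$. Finally, $\Fdim(Q_Q)=0$ says that right $Q$-modules of finite projective dimension are projective. It implies that $Q$ is right perfect \cite[Theorem~6.3]{Bass}.

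\section{Arbitrary ring morphisms and a Mittag-Leffler condition}\label{s2}

\emph{Throughout this section, $\varphi\colon R\to Q$ is any morphism of rings.} Put $K:=Q/\varphi(R)$ and $X^*:=\Hom(X,R)$. We use the following known facts.
\begin{itemize}
\item[(1)] Conditions (i) and (ii) are equivalent by definition. Conditions (iv), (v) and (vi) are also equivalent. Indeed, $\Ext^1(M,-)$ is right exact for $M\in\Cal P_1$, and $\Ext^2(M,N)\cong\Ext^1(M,E/N)$ when $N\subseteq E$ and $E$ is injective.
\item[(2)] The strongly flat modules are the direct summands of the modules $N$ that have a free submodule $P$ with $N/P$ a transfinite extension of copies of $Q$ \cite[Corollary~6.13]{GT}.
\item[(3)] A direct limit of finitely generated free modules $F_i$ is a \emph{Mittag-Leffler} module if, for each $i$, the images of the maps $F_j^*\to F_i^*$ stabilize. Pure submodules of flat Mittag-Leffler modules are flat Mittag-Leffler. Every countable subset of such a module lies in a countably generated pure submodule, and countably generated flat Mittag-Leffler modules are projective \cite[Part~II, \S\S2.1--2.2]{RG}, \cite[Chapter~3]{GT}.
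\item[(4)] Let $0\to N\xrightarrow{u}P\to M\to0$ be exact with $P$ projective. For a right $Q$-module $Y$, the group $\Ext^1(M,Y)$ is the cokernel of $\Hom_Q(u\otimes Q,Y)$. So it vanishes for all such $Y$ if and only if $u\otimes Q$ is a split monomorphism of $Q$-modules.
\end{itemize}

\begin{lemma}\label{inter}
Let $v\colon N\to P$ be a morphism of projective modules, and put $\Phi(Y):=\ker(v\otimes Y)$ for every left module $Y$. Then $\Phi$ is left exact, and $\Phi(\bigcap Y_i)=\bigcap\Phi(Y_i)$ for every family of submodules $Y_i$ of $Y$.
\end{lemma}

\begin{proof}
As $N$ and $P$ are flat, $\Phi$ is left exact and $\Phi(Y_i)=\Phi(Y)\cap(N\otimes Y_i)$. The equality $N\otimes\bigcap Y_i=\bigcap(N\otimes Y_i)$ is clear for free $N$ and passes to direct summands.
\end{proof}

\begin{lemma}\label{pull}
Let $u\colon F\to G$ and $\pi\colon P\to G$ be morphisms of flat modules with $u(F)+\pi(P)=G$. Let $N$ be their pullback and $v\colon N\to P$ the projection. Then $N$ is flat, and $N\otimes Y$ is the pullback of $u\otimes Y$ and $\pi\otimes Y$ for every left module $Y$. In particular, $\ker(v\otimes Y)\cong\ker(u\otimes Y)$ naturally in $Y$, and $v\otimes Y$ is bijective if $u\otimes Y$ is.
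\end{lemma}

\begin{proof}
The exact sequence $0\to N\to F\oplus P\to G\to0$ is pure, since $G$ is flat.
\end{proof}

Consider the following condition on $\varphi$.
\begin{itemize}
\item[(M)] If $L_1\leftarrow L_2\leftarrow\cdots$ is a sequence of finitely presented left $R$-modules and all the maps $Q\otimes L_{n+1}\to Q\otimes L_n$ are zero, then the chain of the images of the $L_n$ in $L_1$ is stationary.
\end{itemize}

\begin{theorem}\label{core}
Assume {\rm (M)}. Let $u\colon F\to P$ be a morphism from a flat module to a projective module such that $u\otimes Q$ is a split monomorphism of $Q$-modules. Then $F$ is projective.
\end{theorem}

\begin{proof}
We may suppose $P=R^{(X)}$. Let $\rho\colon Q^{(X)}\to F\otimes Q$ be a left inverse of $u\otimes Q$.

\smallskip
\emph{Step 1: $F$ is a Mittag-Leffler module.}

Write $F$ as a direct limit of finitely generated free modules $F_i$. The cokernels $L_i$ of the maps $P^*\to F_i^*$ form an inverse system. The image of $F_i$ in $P$ lies in a finitely generated free direct summand $P_i$, and $L_i$ is also the cokernel of $P_i^*\to F_i^*$. Hence $L_i$ is finitely presented, and $Q\otimes L_i$ is the cokernel of
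\[\Hom_Q(P_i\otimes Q,Q)\to\Hom_Q(F_i\otimes Q,Q).\]
The restriction of $\rho$ to $P_i\otimes Q$ lifts to $F_j\otimes Q$ for some $j\ge i$. The composite $F_i\otimes Q\to P_i\otimes Q\to F_j\otimes Q$ and the transition map become equal in $F\otimes Q$, so they are equal once $j$ is large enough. Therefore $Q\otimes L_j\to Q\otimes L_i$ is zero for all large $j$.

Suppose that the images of the $L_j$ in some $L_i$ do not stabilize. Then we can choose $i=i_1<i_2<\cdots$ so that these images decrease strictly and all the maps $Q\otimes L_{i_{n+1}}\to Q\otimes L_{i_n}$ vanish. This contradicts (M). The image of $F_j^*$ in $F_i^*$ is the preimage of the image of $L_j$ in $L_i$, so it stabilizes too.

\smallskip
\emph{Step 2: $F$ is a transfinite extension of projective modules.}

Call $(F',X')$ \emph{admissible} if $F'$ is a pure submodule of $F$, $X'\subseteq X$, and
\[u(F')\subseteq R^{(X')},\qquad\rho(Q^{(X')})\subseteq F'\otimes Q.\]
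The pair $(0,\emptyset)$ is admissible, and so is the union of a chain of admissible pairs. Let $(F',X')$ be admissible with $F'\ne F$. The module $\overline F:=F/F'$ is flat, $u$ induces $\bar u\colon\overline F\to R^{(X\setminus X')}$, and $\rho$ induces a left inverse $\bar\rho$ of $\bar u\otimes Q$. Thus Step~1 applies to $\overline F$, which is therefore Mittag-Leffler.

By (3), $\overline F$ has a nonzero countably generated pure submodule $C_0$. Again by (3), we can choose in turn countable sets $Z_n\subseteq X\setminus X'$ and countably generated pure submodules $C_{n+1}\supseteq C_n$ with
\[\bar u(C_n)\subseteq R^{(Z_n)},\qquad\bar\rho(Q^{(Z_n)})\subseteq C_{n+1}\otimes Q.\]
The union $C$ of the $C_n$ is countably generated and pure in $\overline F$, hence projective. Its preimage $F''$ is pure in $F$, because $F/F''\cong\overline F/C$ is flat. So $(F'',X'\cup\bigcup Z_n)$ is admissible, and $F''/F'$ is nonzero and projective.

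By transfinite recursion, $F$ is the union of a continuous well-ordered chain that starts at $0$ and has projective factors. It is isomorphic to the direct sum of these factors.
\end{proof}

\begin{proposition}\label{nec}
If $\varphi$ is injective, then {\rm (vi)} implies {\rm (M)}.
\end{proposition}

\begin{proof}
Take a sequence $(L_n)$ as in (M) and lift it to a sequence of finite free presentations $H_n\to G_n\to L_n\to0$. The direct limit of the maps $G_n^*\to H_n^*$ is a morphism $u$ of flat modules with $\ker(u\otimes Y)\cong\varinjlim\Hom(L_n,Y)$. Lemma~\ref{pull} gives $v\colon N\to P$, with $N$ flat and $P$ free, such that
\[\Phi(Y):=\ker(v\otimes Y)\cong\varinjlim\Hom(L_n,Y)\]
naturally in $Y$. Since $\Hom(L_n,Q)=\Hom_Q(Q\otimes L_n,Q)$, we have $\Phi(Q)=0$. The flat module $N$ embeds in $N\otimes Q$, so $v$ is injective. Its cokernel lies in $\Cal F_1=\Cal P_1$, and hence $N$ is projective.

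Let $Y_n$ be the image of $L_n$ in $L_1$. The class of the identity of $L_1$ lies in every $\Phi(Y_n)$. By Lemma~\ref{inter}, it lies in $\Phi(\bigcap Y_n)$. This means that some transition map $L_m\to L_1$ has image in $\bigcap Y_n$.
\end{proof}

Denote by (W) the condition that all right $Q$-modules are weak-injective over $R$. By (4), it says that $u\otimes Q$ is a split monomorphism for every monomorphism $u$ from a flat module to a projective module.

\begin{corollary}\label{three}
If $\varphi$ is injective, then
\[\text{\rm (iii)}\iff\text{\rm (vi) and (W)}\iff\text{\rm (M) and (W)}.\]
Condition {\rm (W)} holds whenever ${}_RQ$ is flat and $\Fdim(Q_Q)=0$.
\end{corollary}

\begin{proof}
An injective module $E$ is a factor of the $Q$-module $\Hom(Q,E)$. So (iii) implies (v) and (W). Conversely, (iv) and (W) imply (iii). This and (1) give the first equivalence. The second follows from Proposition~\ref{nec} and Theorem~\ref{core}.

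The last assertion is proved as in \cite{FN}. For $u$ as above, $u\otimes Q$ is a monomorphism of flat modules over the right perfect ring $Q$. Its cokernel has projective dimension $\le1$, so it is projective.
\end{proof}

The \emph{Bass module} of a sequence $a_1,a_2,\dots$ in $R$ is the flat module $B$ with generators $b_0,b_1,\dots$ and relations $b_{n-1}=b_na_n$. For a left module $Y$, the group $B\otimes Y$ is the direct limit of $Y\xrightarrow{a_1}Y\xrightarrow{a_2}\cdots$. The next lemma adapts Bass's argument.

\begin{lemma}\label{bass}
Let $g\colon P\to B$ be a morphism with $P$ free. Let $Y$ be a left module, $x\in Y$, and $Y_1,Y_2,\dots$ submodules with $a_n\cdots a_1x\in Y_n$. Suppose that $g\otimes Y$ has a section $\theta$ with $\theta(B\otimes Y_n)\subseteq P\otimes Y_n$ for all $n$. Then $a_m\cdots a_1x\in\bigcap Y_n$ for some~$m$.
\end{lemma}

\begin{proof}
Put $Y_\infty:=\bigcap Y_n$. The element $z:=b_0\otimes x=b_n\otimes a_n\cdots a_1x$ lies in every $B\otimes Y_n$. Hence $\theta(z)\in P\otimes Y_\infty$, and so $z\in B\otimes Y_\infty$. Write $z=b_k\otimes y$ with $y\in Y_\infty$. Then $a_m\cdots a_1x=a_m\cdots a_{k+1}y$ for some $m>k$.
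\end{proof}

\begin{lemma}\label{section}
If $F$ is strongly flat, there is a morphism $g\colon P\to F$, with $P$ free, such that $g\otimes-$ has a natural section on the category of the left modules $Y$ with $Q\otimes Y=0=\Tor_1(Q,Y)$.
\end{lemma}

\begin{proof}
Let $F$ be a direct summand of $N\supseteq P$ as in (2), and let $g$ be the restriction of the projection $N\to F$. For $Y$ as stated, transfinite induction gives $(N/P)\otimes Y=0=\Tor_1(N/P,Y)$. The section is $F\otimes Y\to N\otimes Y\cong P\otimes Y$.
\end{proof}

\section{Right flat epimorphisms}\label{s3}

\emph{Throughout this section, $\varphi\colon R\to Q$ is a ring epimorphism, possibly not injective, and $Q_R$ is flat.} A left module $T$ is \emph{torsion} if $Q\otimes T=0$. Let $\Cal G$ be the Gabriel topology of the left ideals $I$ with $Q\varphi(I)=Q$. The following properties are standard; see \cite[Chapter~XI]{St} for (5)--(7).
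\begin{itemize}
\item[(5)] Submodules, factors and direct sums of torsion modules are torsion. The module $R/I$ is torsion exactly when $I\in\Cal G$, and $\Cal G$ has a basis of finitely generated left ideals.
\item[(6)] If $G$ is a right and $Y$ a left $Q$-module, then $G\otimes Y=G\otimes_QY$. In particular $G\otimes Q=G$, $Q\otimes Y=Y$ and $Q\otimes K=0=K\otimes Q$. Moreover, $Y$ has no nonzero torsion submodule, and $G\otimes T=0$ for $T$ torsion.
\item[(7)] Flat right $Q$-modules are flat over $R$.
\item[(8)] If $Y_0$ is an $R$-submodule of a left $Q$-module, then $QY_0/Y_0$ is torsion. Consequently $U=Q(U\cap Y_0)$ for each $Q$-submodule $U$ of $QY_0$, because $U/Q(U\cap Y_0)$ is a torsion $Q$-module.
\item[(9)] If $F$ is strongly flat, then $F$ is flat and $F\otimes Q$ is a projective $Q$-module. Indeed, the filtration of the module $N$ in (2) has flat factors, so it induces a filtration of $N\otimes Q$ whose factors are free $Q$-modules.
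\end{itemize}

The implication (a)${}\Rightarrow{}$(c) below is a case of a theorem of Bj\"ork \cite{Bj}. We prove it by way of (b).

\begin{proposition}\label{chain}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $R/I$ has DCC on cyclic submodules for every $I\in\Cal G$.
\item[(b)] $R/I$ is semiartinian and semilocal for every $I\in\Cal G$.
\item[(c)] Torsion left modules have DCC on finitely generated submodules.
\item[(d)] Condition {\rm (M)} holds.
\end{itemize}
\end{proposition}

\begin{proof}
(a)${}\Rightarrow{}$(b). A nonzero torsion module has a minimal nonzero cyclic submodule, which is simple. So torsion modules are semiartinian. In a module with zero radical, every simple submodule is a direct summand. Starting from $(R/I)/\rad(R/I)$, split off simple summands one at a time. The complements form a descending chain of cyclic torsion modules, so the process ends.

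(b)${}\Rightarrow{}$(c). All torsion modules are semiartinian. A finitely generated torsion module $L$ is a finite sum of semilocal cyclic submodules, whose radicals lie in $\rad L$. So $L/\rad L$ has finite length.

If (c) fails, choose a strictly descending chain $M_1\supset M_2\supset\cdots$ of finitely generated torsion modules with the Loewy length of $M_1$ as small as possible. This length is a successor ordinal $\beta+1$. Let $L_0$ be the term of index $\beta$ of the socle series of $M_1$. Then $M_1/L_0$ has finite length. After discarding finitely many $M_n$, we may suppose that $L_0+M_n$ does not depend on $n$.

For $k\ge1$, we construct finitely generated modules $L_k\subseteq L_{k-1}\cap M_k$ with
\[M_k=L_k+M_n\qquad\text{for all }n\ge k.\]
Inductively $M_k\subseteq L_{k-1}+M_n$, so that $M_k=(L_{k-1}\cap M_k)+M_n$ for $n\ge k$. Choose $m\ge k$ such that $M_n+\rad M_k$ is constant for $n\ge m$, and a finitely generated $L_k\subseteq L_{k-1}\cap M_k$ with $M_k=L_k+M_m$. Then $M_k=L_k+M_n+\rad M_k$ for all $n\ge k$. Since $\rad M_k$ is superfluous in $M_k$, the required equality follows.

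The module $L_1$ has Loewy length $\le\beta$. By minimality, $L_k=L_{k+1}$ for some $k\ge1$. Then $M_k=L_{k+1}+M_{k+1}=M_{k+1}$, a contradiction.

(c)${}\Rightarrow{}$(d). For a sequence as in (M), the image of $L_2$ in $L_1$ is torsion, because $Q_R$ is flat. The later images are finitely generated submodules of it.

(d)${}\Rightarrow{}$(a). Let $x_{n+1}=a_nx_n$ $(n\ge1)$ in a torsion module. By (5), we can choose recursively finitely generated $I_n\in\Cal G$ with $I_1x_1=0$ and $I_{n+1}a_n\subseteq I_n$. Right multiplication by $a_n$ gives maps $R/I_{n+1}\to R/I_n$, to which (M) applies. The map $R/I_1\to Rx_1$ carries the image of $R/I_n$ onto $Rx_n$. So the chain $(Rx_n)$ is stationary.
\end{proof}

From now on, (C) denotes the equivalent conditions of Proposition~\ref{chain}. We check in Section~\ref{s5} that this agrees with the Introduction.

\begin{proposition}\label{sequence}
Assume {\rm (C)}. For every flat module $F$ there is an exact sequence
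\[0\to P'\to F\oplus P\to F\otimes Q\to0\]
with $P$ and $P'$ projective. In particular $Q_R\in\Cal P_1$, and $F$ is strongly flat if and only if $F\otimes Q$ is a projective $Q$-module.
\end{proposition}

\begin{proof}
The canonical map $u\colon F\to F\otimes Q$ is a morphism of flat modules, and $u\otimes Q$ is bijective. Apply Lemma~\ref{pull} to $u$ and an epimorphism $P\to F\otimes Q$ with $P$ free. The pullback $P'$ is flat and $P'\otimes Q\to P\otimes Q$ is bijective. By Theorem~\ref{core}, $P'$ is projective. The case $F=R$ gives $Q_R\in\Cal P_1$. The last assertion follows from the sequence and (9), since strongly flat modules are closed under direct sums, direct summands and extensions.
\end{proof}

\begin{theorem}\label{A}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] Conditions {\rm (i)} and {\rm (ii)} hold.
\item[(b)] All Bass modules are strongly flat.
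\item[(c)] $Q$ is right perfect and {\rm (C)} holds.
\end{itemize}
They imply that every flat module belongs to $\Cal P_1$.
\end{theorem}

\begin{proof}
(a)${}\Rightarrow{}$(b) is trivial. If (c) holds and $F$ is flat, then $F\otimes Q$ is projective over $Q$. So Proposition~\ref{sequence} gives both (a) and the last assertion.

(b)${}\Rightarrow{}$(c). Let $B$ be the Bass module of a sequence $(a_n)$. If $x$ is an element of a torsion module, then Lemmas~\ref{section} and~\ref{bass}, with $Y_n=Ra_n\cdots a_1x$, show that the chain $(Y_n)$ is stationary. This proves (C).

Now take an epimorphism $g\colon P\to B$ with $P$ free. By (9), $g\otimes Q$ splits, so $g\otimes-$ has a natural section on left $Q$-modules. By Lemma~\ref{bass}, the chain $(Qa_n\cdots a_1x)$ is stationary for every element $x$ of a left $Q$-module. As $(a_n)$ was arbitrary, we obtain:
\begin{itemize}
\item[$(*)$] Every nonempty subset $Z$ of a left $Q$-module contains an element $x$ such that $Qy=Qx$ for all $y\in Z\cap Rx$.
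\end{itemize}
If $Z$ is the set of nonzero elements, then $Qx$ is simple by (8). So every nonzero left $Q$-module has a nonzero socle.

Suppose that $Q/J$ is not semisimple, and apply $(*)$ to the set $Z$ of all $y\in Q/J$ for which $Qy$ has infinite length. The resulting module $Qx$ has zero radical, so $Qx=V\oplus U$ with $V$ simple. As $U$ is cyclic, (8) shows that it is a finite sum of modules $Qy$ with $y\in U\cap Rx$. These differ from $Qx$, and so have finite length. Then $Qx$ has finite length, a contradiction. Thus $Q$ is semilocal and left semiartinian, hence right perfect \cite[Theorem~P]{Bass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{epi}]
For any $\varphi$, the module $Q_R$ is strongly flat, so it is flat if the two classes coincide. Now apply (9) and Theorem~\ref{A}.
\end{proof}

\section{Right flat bimorphisms}\label{s4}

\emph{Throughout this section, $\varphi$ is a bimorphism, that is, an injective ring epimorphism, and $Q_R$ is flat.} We regard $R$ as a subring of $Q$. Then $K\in\Cal F_1$ and $\Tor_1(K,Q)=0$. A module $D$ is \emph{divisible} if $DI=D$ for all $I\in\Cal G$, or equivalently if $D\otimes T=0$ for all torsion $T$. By (6), $h$-divisible modules are divisible.

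\begin{proposition}\label{tilt}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] Condition {\rm (C)} holds.
\item[(b)] Every $M\in\Cal F_1$ with $M\otimes Q=0=\Tor_1(M,Q)$ belongs to $\Cal P_1$.
\item[(c)] Every pure submodule of a direct sum of copies of $K_R$ is a direct summand.
\end{itemize}
They imply that divisible modules are $h$-divisible.
\end{proposition}

\begin{proof}
(a)${}\Rightarrow{}$(b). If $0\to N\xrightarrow{u}P\to M\to0$ is exact with $P$ projective, then $N$ is flat and $u\otimes Q$ is bijective. Apply Theorem~\ref{core}.

Next we deduce the last assertion from (b), which gives $K\in\Cal P_1$. For an injective ring epimorphism with $\Tor_1(Q,Q)=0$ and $K\in\Cal P_1$, the module $Q\oplus K$ is tilting, and its tilting class consists of the $h$-divisible modules \cite[Theorem~3.5]{AS}. By \cite{BH1}, this class is the $\Ext^1$-orthogonal of a set of finitely presented modules, so it is closed under pure submodules. Let $D$ be divisible and $D^+$ its character module. For $T$ torsion, $\Hom(T,D^+)\cong(D\otimes T)^+=0$. The kernel of $D^+\to Q\otimes D^+$ is torsion, hence zero. So $D^{++}$ is a factor of the $Q$-module $(Q\otimes D^+)^+$, and its pure submodule $D$ is $h$-divisible.

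(b)${}\Rightarrow{}$(c). Let $0\to H\to K^{(X)}\to M\to0$ be pure exact. All functors $\Tor_i(-,Y)$, $i\ge0$, keep it exact. So $M$ satisfies the hypotheses of (b), and $H$ is divisible, hence $h$-divisible. By (4), $\Ext^1(M,-)$ vanishes on $Q$-modules. It is right exact by (b), so $\Ext^1(M,H)=0$.

(c)${}\Rightarrow{}$(a). Let $g\colon P\to B$ be an epimorphism from a free module onto a Bass module. Then $g\otimes K$ is a pure epimorphism, so it splits. For $F$ flat and $T$ torsion, the sequence $0\to F\to F\otimes Q\to F\otimes K\to0$ gives a natural isomorphism $\Tor_1(F\otimes K,T)\cong F\otimes T$. Thus $g\otimes-$ has a natural section on torsion modules, and Lemma~\ref{bass} gives (C).
\end{proof}

\begin{theorem}\label{C}
Each of the conditions {\rm (iii), (vii), (viii)} is equivalent to:
\begin{itemize}
\item[(ix)] $Q$ is right perfect, {\rm (C)} holds, and every finite matrix over $R$ with right linearly independent columns has a left inverse over $Q$.
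\end{itemize}
These conditions imply $\Fdim(Q_Q)=0$. If ${}_RQ$ is also flat, they hold if and only if {\rm (C)} holds and $\Fdim(Q_Q)=0$.
\end{theorem}

\begin{proof}
Clearly (vii)${}\Rightarrow{}$(viii)${}\Rightarrow{}$(iii). Assume (iii). By Corollary~\ref{three} and Proposition~\ref{chain}, conditions (vi), (W) and (C) hold. Proposition~\ref{tilt} gives $\Cal D\subseteq\mathcal{WI}$. Conversely, if $D$ is weak-injective, then $\Ext^1(K,D)=0$, so $\Hom(Q,D)\to D$ is onto and $D$ is divisible. This proves (vii).

Still assuming (iii), let $M$ be a $Q$-module of projective dimension $\le1$ over $Q$. Then $M\in\Cal F_1$ by (7), so $M=M\otimes Q$ is projective over $Q$ by (W). Hence $\Fdim(Q_Q)=0$, and $Q$ is right perfect. The condition on matrices is (W) for monomorphisms $R^m\to R^n$. So (ix) holds. The last assertion of the theorem now follows from Corollary~\ref{three}.

By the same corollary, it remains to deduce (W) from (ix).

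\smallskip
\emph{Step 1: If $w$ is a monomorphism of projective modules, then $w\otimes Q$ is a split monomorphism.}

Adding an identity map to $w$ and then a direct summand to its codomain, we may suppose both modules free. By (ix), $w\otimes Q$ is a split monomorphism on the span of each finite subset of the basis. So it is injective with flat cokernel. The cokernel is projective because $Q$ is right perfect.

\smallskip
\emph{Step 2: For every flat module $N$, there are a free module $E$ and a projective submodule $H$ of $N\oplus E$ such that $H\otimes Q\to(N\oplus E)\otimes Q$ is bijective.}

Let $\kappa\ge|Q|+|N\otimes Q|$ be an infinite cardinal. Put $N_0:=N\oplus R^{(\kappa)}$, $N_n:=R^{(\kappa)}$ for $n\ge1$, and $G_n:=N_n\otimes Q$. The $Q$-module $N\otimes Q$ is projective, so $G_0\cong Q^{(\kappa)}$ by Eilenberg's swindle. Choose a $Q$-basis $(b_{n,\alpha})_{\alpha<\kappa}$ of each $G_n$, contained in $N_n$ when $n\ge1$. Let $(g_{n,\alpha})_{\alpha<\kappa}$ list all the elements of $G_n$. The elements
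\[c_{0,\alpha}:=b_{0,\alpha},\qquad c_{n+1,\alpha}:=b_{n+1,\alpha}+g_{n,\alpha}\]
arise by a unitriangular substitution, so they form a $Q$-basis of $G:=\bigoplus G_n$. Let $P'$ be the free $R$-module they span, and put $N':=\bigoplus N_n=N\oplus E$. Each $g_{n,\alpha}$ lies in $N'+P'$, so $N'+P'=G$. Both inclusions $N'\to G$ and $P'\to G$ become bijective on tensoring with $Q$. By Lemma~\ref{pull}, $H:=N'\cap P'$ is flat, and $H\otimes Q\to N'\otimes Q$ and $H\otimes Q\to P'\otimes Q$ are bijective. By Theorem~\ref{core}, $H$ is projective.

\smallskip
Finally, let $u\colon N\to P$ be a monomorphism with $N$ flat and $P$ projective. Apply Step~1 to the restriction of $u\oplus1_E$ to $H$. By Step~2, $(u\oplus1_E)\otimes Q$ is a split monomorphism, and hence so is $u\otimes Q$.
\end{proof}

\begin{lemma}\label{idem}
Let $Q$ be right perfect, $e\in Q$ a primitive idempotent and $V:=Qe/Je$.
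\begin{itemize}
\item[(a)] If a functor $\Phi$ as in Lemma~\ref{inter} vanishes on torsion modules and $\Phi(V)\ne0$, then $V$ has a simple $R$-submodule.
\item[(b)] $eQ$ is projective over $R$ if and only if $V$ has a simple $R$-submodule.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For every nonzero $R$-submodule $W$ of $V$, the factor $V/W$ is torsion by (8), so $\Phi(W)=\Phi(V)$. By Lemma~\ref{inter}, the intersection of all these $W$ is nonzero. It is a simple module.

(b) If $eQ$ is projective over $R$, apply (a) to $\Phi=eQ\otimes-$.

Conversely, let $W=Rw$ be a simple $R$-submodule of $V$, and let $\overline R$ be the image of $R$ in the semisimple ring $Q/J$. The map $Q/J\to V$, $q\mapsto qw$, is bijective on some minimal left ideal $V'$. By (8), $V'\cap\overline R\ne0$, and this module is mapped isomorphically onto $W$. So $\overline R\to W$ splits, and $W\cong\overline R\bar f$ for an idempotent $\bar f$. The ideal $R\cap J$ is nil. Hence $\bar f$ lifts to an idempotent $f\in R$, and $Rf\to W$ has superfluous kernel.

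Every nonzero factor of $Rf$ therefore maps onto $W$, which is not torsion. As ${}_RK$ is torsion, $fK\cong\Hom(Rf,K)=0$. Thus $fQ=fR$ is projective over $R$. Finally $fV\supseteq fW\ne0$, so $eQ$ is isomorphic to a direct summand of $fQ$.
\end{proof}

\section{Bimorphisms flat on both sides, and Ore rings}\label{s5}

\emph{Throughout this section, $\varphi$ is a bimorphism and both $Q_R$ and ${}_RQ$ are flat.}

\begin{theorem}\label{B}
Condition {\rm (vi)} is equivalent to:
\begin{itemize}
\item[(a)] Condition {\rm (C)} holds, and every right $Q$-module of weak dimension $\le1$ over $Q$ has projective dimension $\le1$ over $R$.
\end{itemize}
If $Q$ is right perfect, it is also equivalent to:
\begin{itemize}
\item[(b)] Condition {\rm (C)} holds and, for every primitive idempotent $e\in Q$, either $Qe/Je$ has a simple $R$-submodule or $eQ/eJ$ is a factor of an injective $Q$-module.
\end{itemize}
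\end{theorem}

\begin{proof}
(vi)${}\Rightarrow{}$(a) follows from Propositions~\ref{nec} and~\ref{chain} and from (7).

(a)${}\Rightarrow{}$(vi). Let $0\to N\to P\to M\to0$ be exact, with $N$ flat and $P$ projective. Since ${}_RQ$ is flat, $M\otimes Q$ has weak dimension $\le1$ over $Q$. So it has a resolution $0\to P_1\to P_0\to M\otimes Q\to0$ by projective $R$-modules. Lift $M\to M\otimes Q$ to a morphism between the two resolutions. After tensoring with $Q$, both remain exact, and the map between the resolved modules is bijective. Hence the mapping cone
\[0\to N\otimes Q\to(P\oplus P_1)\otimes Q\to P_0\otimes Q\to0\]
is exact, and it splits. Theorem~\ref{core}, applied to $N\to P\oplus P_1$, shows that $N$ is projective.

Now let $Q$ be right perfect.

(a)${}\Rightarrow{}$(b). Suppose that $eQ/eJ$ is not a factor of an injective $Q$-module. Let $E$ be the injective hull of $eQ$ over $Q$. Then $e\in EJ$, since otherwise the semisimple module $E/EJ$ would have a direct summand $eQ/eJ$. Lift $eQ\to E$ to a monomorphism $\iota\colon eQ\to G$, where $G\to E$ is a projective cover over $Q$. The kernel of the cover lies in $GJ$, so $\iota(eQ)\subseteq GJ$.

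By (a), the cokernel $M$ of $\iota$ belongs to $\Cal P_1$. Hence $\Phi:=\Tor_1(M,-)$ is a functor as in Lemma~\ref{inter}. By (7), $\Phi(Y)\cong\ker(\iota\otimes Y)$. So $\Phi$ vanishes on torsion modules, while $\Phi(V)\cong eV\ne0$ for $V=Qe/Je$. Apply Lemma~\ref{idem}(a).

(b)${}\Rightarrow{}$(a). A $Q$-module $M$ of weak dimension $\le1$ has a projective resolution $0\to G_1\to G_0\to M\to0$ over $Q$ with $G_1\subseteq G_0J$. The module $G_1$ is a direct sum of modules $eQ$ with $e$ primitive. For each $e$ that occurs,
\[\Ext^1_Q(M,eQ/eJ)\cong\Hom_Q(G_1,eQ/eJ)\ne0.\]
But $\Ext^1_Q(M,-)$ vanishes on factors of injective $Q$-modules. By (b) and Lemma~\ref{idem}(b), $G_1$ is projective over $R$. Also $G_0\in\Cal P_1$ by Proposition~\ref{sequence}. Therefore $M\in\Cal P_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The inclusion $R\to Q$ satisfies the hypotheses of this section, and the left ideals $Rs$ with $s$ regular form a basis of $\Cal G$. So the two definitions of divisibility agree. The DCC on cyclic submodules passes to factor modules, because a chain given by $x_{n+1}=a_nx_n$ can be lifted. Thus the two meanings of (C) agree as well.

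Being semilocal or semiartinian also passes to factors. The left module $K$ is torsion and contains $Rs^{-1}/R\cong R/Rs$, so it is semiartinian exactly when all the $R/Rs$ are. Hence (C$'$) is condition (b) of Proposition~\ref{chain}. Parts (a), (b) and (c) now follow from (1) and Theorems~\ref{A}, \ref{C} and~\ref{B}, respectively.
\end{proof}

\begin{corollary}\label{noeth}
For a semiprime noetherian ring $R$, each of {\rm (i)--(viii)} holds if and only if ${}_RR$ has Krull dimension $\le1$.
\end{corollary}

\begin{proof}
By Goldie's theorem, $Q$ is semisimple and $\Cal G$ consists of the essential left ideals. By Proposition~\ref{chain}(c), condition (C) says that $R/I$ is artinian for every essential left ideal $I$. This is equivalent to Krull dimension $\le1$ \cite[6.3.10]{MR}.
\end{proof}

For instance, the Weyl algebra $A_n(\mathbb C)$ has Krull dimension $n$, so the conditions hold for $n=1$ and fail for $n\ge2$. All these algebras are simple. Thus (C) cannot be replaced by the requirement that all proper factor rings be right perfect, which is the notion of almost perfect ring studied in \cite{FP}.

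\begin{example}\label{groups}
The three groups in Theorem~\ref{main} are distinct. Write $T_2$ for upper triangular $2\times2$ matrices.

(a) For $R=Q=T_2(\mathbb Q)$, conditions (i) and (vi) hold. Condition (iii) fails, because $\Fdim(Q_Q)=1$.

(b) For $R=T_2(\mathbb Z)$ and $Q=T_2(\mathbb Q)$, the modules $R/Rs$ are finite, so (i) holds. Simple $R$-modules are finite, so no $Q$-module contains one. The simple projective module $e_{22}Q$ is not injective, hence not a factor of an injective module. So (vi) fails.

(c) A countable von Neumann regular ring $R=Q$ is hereditary, so it satisfies (vi). It satisfies (i) only if it is semisimple.
\end{example}

\begin{remark}
When $Q$ is not right perfect, Theorem~\ref{B} only reduces (vi) to $Q$-modules, and we do not obtain a criterion in terms of chain conditions. For a von Neumann regular ring $R=Q$, condition (C) is vacuous, while (vi) says that $R$ is right hereditary.
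\end{remark}

\section{One-sided Ore rings}\label{s6}

\emph{Throughout this section, $L$ is a field, $\sigma$ is an endomorphism of $L$, and $d\in L\setminus\sigma(L)$.} We construct two one-sided Ore rings whose classical rings of quotients satisfy $\Fdim(Q_Q)=0$.

\begin{example}
\emph{A left Ore ring that satisfies {\rm (i)} and {\rm (ii)}, but none of {\rm (iii), (vii), (viii)}.}

Let $R=\bigoplus_{i\ge0}Lt^i$ with $ta=\sigma(a)t$. This is a principal left ideal domain, and its left ring of quotients $Q$ is a division ring with $Q_R$ flat. For $s\ne0$, the module $R/Rs$ has finite dimension over $L$. So (i) and (ii) hold by Theorem~\ref{A}. On the other hand $tR\cap dtR=0$, so the $1\times2$ matrix $(t,\ dt)$ has right linearly independent columns. It has no left inverse over $Q$, and Theorem~\ref{C} applies.
\end{example}

\begin{example}
\emph{A right Ore ring that satisfies {\rm (iii)--(vi)}, but neither {\rm (i)} nor {\rm (ii)}.}

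Let $\Gamma=\bigoplus_{i\ge0}t^iL$ with $at=t\sigma(a)$, and let $\Lambda$ be the subring $\bigoplus_{i\ge0}t^i\sigma(L)$. Both are principal right ideal domains. Since $\Gamma t\subseteq\Lambda$, they have the same right division ring of quotients $\Delta$. Put $A_0:=\Lambda$ and $A_n:=\Lambda+t^n\Gamma$ for $n\ge1$. These are $\Lambda$-subbimodules of $\Delta$. For $n\ge1$, we have $t^md\in A_n$ if and only if $m\ge n$.

Take symbols $v_0,v_1,\dots$ commuting with $\Delta$, and put $X:=\bigoplus\Delta v_n$ and $I:=\bigoplus A_nv_n$. Consider the trivial extensions
\[R:=\Lambda\oplus I\ \subseteq\ Q:=\Delta\oplus X,\qquad X^2=0.\]
The regular elements of $R$ are those outside $I$, and they are invertible in $Q$. Each $q\in Q$ satisfies $qs\in R$ for some nonzero $s\in\Lambda$. So $Q$ is the classical right ring of quotients of $R$, and ${}_RQ$ is flat. The ring $Q$ is local with nonzero radical $X$ of square zero. The radical of a free $Q$-module is annihilated by $X$, and so contains no nonzero free module. Minimal resolutions now show that $\Fdim(Q_Q)=0$. By Corollary~\ref{three}, (W) holds.

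Let $N$ be a flat submodule of a free module $P$. By (W), $N\otimes Q\to P\otimes Q$ is a split monomorphism. Reducing modulo $X$, we see that $(N/NI)\otimes_\Lambda\Delta\to(P/PI)\otimes_\Lambda\Delta$ is injective. So the flat $\Lambda$-module $N/NI$ embeds in $P/PI$, and is therefore free. A flat module that is free modulo a nilpotent ideal is free. Hence (vi) holds, and (iii)--(v) follow from (1) and Corollary~\ref{three}.

Suppose now that the Bass module $B$ of the sequence $t,t,\dots$ is strongly flat. As $Q\otimes Q=Q$ and $\Tor_1(Q,Q)=0$, we have $Q\otimes K=0=\Tor_1(Q,K)$. Lemma~\ref{section} gives $g\colon P\to B$ and a section $\theta$ of $g\otimes K$. By naturality, $\theta$ commutes with right multiplication by the elements of $R$. For $n\ge1$, let $Y_n$ be the left submodule $K(v_0+v_n)$ of $K$. Then $\theta(B\otimes Y_n)\subseteq P\otimes Y_n$. For $x:=dv_0+R$ we have
\begin{align*}
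t^mx\in Y_n&\iff t^mdv_0-q(v_0+v_n)\in I\ \text{ for some }q\in\Delta\\
&\iff t^md\in A_0+A_n=A_n\iff m\ge n.
\end{align*}
Thus $t^nx\in Y_n$ for every $n$, but no $t^mx$ lies in $\bigcap Y_n$. This contradicts Lemma~\ref{bass}, so (i) and (ii) fail.
\end{example}

\end{document}
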